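# Bounded excess delay of the Shiryaev rule for hidden Markov models and arbitrary dependent data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuh and Tartakovsky proved, under ergodicity, invertibility and moment conditions, that the Shiryaev rule is first-order optimal for hidden Markov models (HMMs). At false alarm probability α, its delay exceeds the optimum by o(log(1/α)). We determine the true order of this excess. For a geometric prior with parameter ρ, the excess is at most 1/ρ for every α and every observation model, and its lower limit as α→0 is at most 1/(eρ). Both constants are sharp, the second as ρ→0. A two-state HMM shows that no calibration of a constant threshold removes the excess. A threshold multiplied by an index that does not depend on α reduces it to O(α log(1/α)). We also treat all moments of the delay and, for HMMs, heavy-tailed priors, with no moment condition on the likelihood ratio.

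## 1. Setting and previous results

Let $\mathcal F_n$ be generated by observations $Y_0,\dots,Y_n$ and an independent uniform variable, which permits randomization. Let $P_k$ be the law when the change occurs at time $k\ge0$, and let $P_\infty$ be the law with no change. A *model* is any such family with
$$P_k=P_\infty\ \text{ on }\mathcal F_{k-1},\qquad k\ge1 .$$

The change point ν has prior $\omega_k=P(\nu=k)$, with $\Pi_n=P(\nu>n)>0$ for all $n$. Here $P$ is the joint law of ν and the data. The prior is *geometric* if $\Pi_n=\Pi_0(1-\rho)^n$ with $0<\rho<1$. Its *tail exponent* is $c=-\lim n^{-1}\log\Pi_n$, when the limit exists.

A *rule* is a stopping time $T\ge1$. Put
$$\mathrm{PFA}(T)=P(T<\nu),\qquad d_m(T)=\|(T-\nu)^+\|_m,\qquad d_m^*(\alpha)=\inf_{\mathrm{PFA}(T)\le\alpha}d_m(T),$$
where $\|\cdot\|_m$ is the $L^m(P)$ norm and $0<\alpha<1$. Deterministic rules show that $d_m^*(\alpha)<\infty$, so only $P$-a.s. finite rules matter.

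Let $\pi_n=P(\nu>n\mid\mathcal F_n)$. The Shiryaev rule is
$$\tau_h=\inf\{n\ge1:\pi_n\le h\}.$$
This is the rule $T_A$ of [6] with $A=(1-h)/h$, and it satisfies $\mathrm{PFA}(\tau_h)\le h$. We study its *excess delay*
$$\Delta_m(\alpha)=d_m(\tau_\alpha)-d_m^*(\alpha).$$
The subscript is omitted when $m=1$.

The paper [6] conditions the delay on $T\ge\nu$. This multiplies $d_m(T)$ by a factor between $1$ and $(1-\alpha)^{-1}$. A delay of order $\log(1/\alpha)$ therefore changes by only $O(\alpha\log(1/\alpha))$.

**Exact results.** Shiryaev [11] proved that a calibrated $\tau_h$ is optimal for i.i.d. data and a geometric prior. For finite Markov chains, Yakir [15] obtained an optimal rule with a state-dependent threshold. Dayanik and Goulding [2] treated HMMs by dynamic programming.

**Asymptotic results.** Suppose the normalized log-likelihood ratio converges to $K$. Tartakovsky and Veeravalli [14] proved
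$$d_m(\tau_\alpha)\sim d_m^*(\alpha)\sim\frac{\log(1/\alpha)}{K+c},\qquad m\le r, \tag{1}$$
when the convergence is $r$-quick and $\sum_k\omega_k|\log\omega_k|^r<\infty$. Tartakovsky [12] weakened $r$-quick to $r$-complete convergence.

The main theorem of Fuh and Tartakovsky [6, Theorem 4.1] gives (1) for HMMs. It assumes $V$-uniform ergodicity, invertible filter matrices, and a finite moment of order $r+1$ for the log-likelihood ratio. Their higher-order expansions describe the Shiryaev rule itself and do not compare it with the optimum. Further first-order results appear in [3, 13]. Fuh [5] studies higher-order properties under a different, minimax, criterion.

To my knowledge, the best established general bound for dependent data is thus $\Delta_m(\alpha)=o(\log(1/\alpha))$, under conditions of this kind.

Ford, James and Molloy [4, Theorem 1] state that a constant threshold is exactly Bayes optimal for HMMs. Theorem 4 below is a counterexample. The faulty step is their Lemma 2, which asserts that the value function depends on the filter only through $\pi_n$. The law of a stopping time generally depends on the whole filter.

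## 2. New results

### 2.1 Arbitrary models

Define
$$r_j=\sup_{n\ge1}\frac{\Pi_{n+j}}{\Pi_n},\qquad \zeta=\sup_{n\ge1}E(\nu-n\mid\nu>n).$$
For a geometric prior, $r_j=(1-\rho)^j$ and $\zeta=1/\rho$.

**Theorem 1.** *The following hold for every model and every $m\ge1$.*

*(a) For every rule $T$, every $h\in(0,1]$ and every integer $j\ge0$,*
$$P(\tau_h>T+j)\le r_j\,\mathrm{PFA}(T)/h .$$
*Consequently $\Delta_m(\alpha)^m\le\sum_{j\ge0}\big((j+1)^m-j^m\big)r_j$ for all α.*

*(b) If $\zeta<\infty$, then*
$$\sup_\alpha\Delta(\alpha)\le\zeta,\qquad \liminf_{\alpha\to0}\Delta(\alpha)\le\zeta/e .$$
*If in addition $d(\tau_h)=\mu^{-1}\log(1/h)+\mathrm{const}+o(1)$ as $h\to0$, with $0<\mu<\infty$, then*
$$\limsup_{\alpha\to0}\Delta(\alpha)\le\mu^{-1}\log(\mu\zeta)\le\zeta/e .$$

*(c) If the prior has tail exponent $c\in(0,\infty)$, then for each $\varepsilon>0$,*
$$d_m(\tau_\alpha)\le(1+\varepsilon)\,d_m^*(\alpha)+C,$$
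*where $C$ depends only on ε, $m$ and the prior.*

Thus, for a geometric prior, the excess is bounded in every $L^m$ with no hypothesis on the data.

### 2.2 Arbitrary priors

For heavy-tailed priors we assume that the two regimes can be told apart exponentially fast.

**Condition (T).** There are $\theta\in(0,1)$, $M<\infty$, adapted variables $V_n\ge1$ and events $B_{n,j}\in\mathcal F_{n+j}$ such that, for $0\le k\le n$ and $j\ge0$,
$$P_\infty(B_{n,j}\mid\mathcal F_n)\le V_n\theta^j,\qquad P_k(B_{n,j}^c\mid\mathcal F_n)\le V_n\theta^j,\qquad E_\infty V_n\le M,\qquad E_kV_n\le M .$$

To describe HMMs, let $Q_i$, for $i\in\{0,\infty\}$, be a Markov kernel on pairs $(x,y)$, where $x$ is a hidden state in a finite set and $y$ is the observation. Let $\Gamma_i$ be its invariant law. Let $P^i_{x,y}$ be the law of the subsequent observations when this chain starts at $(x,y)$.

**Condition (H).**

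1. Given $\mathcal F_n$, the law of $(Y_{n+1},Y_{n+2},\dots)$ under $P_\infty$ is a mixture over $x$ of the laws $P^\infty_{x,Y_n}$. Under $P_k$ with $k\le n$, it is a mixture of the laws $P^0_{x,Y_n}$.
2. There are a function $V(y)\ge1$ with $\Gamma_iV<\infty$ and constants $C_0<\infty$, $r\in(0,1)$ such that
$$|Q_i^ng(x,y)-\Gamma_ig|\le C_0r^nV(y)\qquad(|g|\le V,\ n\ge0,\ i=0,\infty).$$
Also $E_\infty V(Y_0)<\infty$ and $\sup_kE_kV(Y_k)<\infty$.
3. The two stationary laws of the observation sequence differ.

Part 1 holds for the change model of [6], and also when the hidden chain switches its parameters at time ν.

Part 2 is the $V$-uniform ergodicity assumed in [6], with one restriction: $V$ depends only on $y$ and is common to both regimes. All examples in [6] are of this kind. In their model with stationary initialization, the last two bounds in part 2 follow from the displayed one. If the observations are conditionally independent given an irreducible aperiodic hidden chain, part 2 holds with $V\equiv1$.

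We assume no invertibility, no absolute continuity, and no moment of the log-likelihood ratio.

Let $\rho_k=\omega_k/(\omega_k+\Pi_k)$ be the hazard rate of the prior, and put
$$H=\log(1/\rho_\nu),\qquad \Psi_m(\alpha)=\sup_{P(A)\le\alpha}\|H1_A\|_m .$$
Since $\rho_k\ge\omega_k$, we have $\Psi_m(\alpha)^m\le EH^m\le\sum_k\omega_k|\log\omega_k|^m$.

**Theorem 2.** *Condition (H) implies (T), with uniformly bounded $V_n$ if $V$ is bounded. Under (T), for every $m\ge1$, every prior and every α,*
$$\Delta_m(\alpha)\le C\big[1+\Psi_m(\alpha)+\log(1+d_m^*(\alpha))\big],\qquad d_m(\tau_\alpha)\le C\big[1+\log(1/\alpha)+\|H\|_m\big].$$
*Here $C$ depends only on $m$, θ and $M$. If $V_n\le M$ for all $n$, the term $\log(1+d_m^*(\alpha))$ can be deleted.*

Under the condition of [6] on the prior, the excess is therefore $O(1)$ for classical HMMs and $O(\log\log(1/\alpha))$ for every model satisfying (H). I do not know whether the iterated logarithm is needed under (H).

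The bound also covers priors that vary with α. Take a geometric prior with $\omega_0=0$, so that $\Psi_m(\alpha)=\alpha^{1/m}\log(1/\rho)$. For classical HMMs the excess is then bounded uniformly over $\log(1/\rho)\le\alpha^{-1/m}$. In [6, Theorem 4.2], first-order optimality requires $\log(1/\rho)=o(\log(1/\alpha))$.

The rate conditions in (1) can be removed as well.

**Corollary 3.** *Suppose $P_k$ has density $L_n^k$ with respect to $P_\infty$ on $\mathcal F_n$, and that $n^{-1}\log L^k_n\to K$ in $P_k$-probability for each $k$. Let the prior have tail exponent $c$, with $0<K+c<\infty$. If $c>0$, then (1) holds for all $m>0$. If $c=0$ and (T) holds, then (1) holds for every $m>0$ with $EH^m<\infty$.*

### 2.3 A constant threshold cannot do better

**Theorem 4.** *Let $0<\kappa<1/e$, and take a geometric prior with $\omega_0=0$ and sufficiently small ρ. There are a two-state HMM and $h_0>0$ with the following property. For every $h\in(0,h_0]$, some rule $T$ satisfies*
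$$\mathrm{PFA}(T)\le\mathrm{PFA}(\tau_h),\qquad d(T)\le d(\tau_h)-\kappa/\rho .$$
*Moreover, for all large λ, no $\tau_h$ minimizes $d(T)+\lambda\,\mathrm{PFA}(T)$.*

In both regimes the observations in this example form a four-state Markov chain with positive transition probabilities. It therefore satisfies the conditions of [6], taken with a single hidden state. So $O(1)$ cannot be improved to $o(1)$ in their class, and the constant $1/e$ in Theorem 1(b) is best possible.

### 2.4 A rule with vanishing excess

Let the prior be geometric. For an integrable stopping time $S>n$, define on $\{0<\pi_n<1\}$
$$N_n(S)=P(\nu\le S\mid\mathcal F_n,\nu>n),\qquad D_n(S)=E(S-n\mid\mathcal F_n,\nu\le n),$$
$$\beta_n=\operatorname*{ess\,sup}_{S>n}\frac{N_n(S)}{D_n(S)} .$$
Put $\beta_n=1$ elsewhere. Since $N_n\le1\le D_n$, and $S=n+1$ gives the ratio ρ, we have $\rho\le\beta_n\le1$. The *index rule* is
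$$T_\lambda=\inf\{n\ge1:\ 1-\pi_n\ge\lambda\beta_n\pi_n\}.$$

**Theorem 5.** *For every model, every $\lambda\ge1$ and every rule $T$,*
$$d(T_\lambda)+\lambda\,\mathrm{PFA}(T_\lambda)\le d(T)+\Big(\lambda+\frac{1+\log\lambda}{\rho^2}\Big)\mathrm{PFA}(T). \tag{2}$$
*For each α, there is a randomization $\widehat T_\alpha$ between at most two index rules with $\mathrm{PFA}(\widehat T_\alpha)\le\alpha$ and*
$$d(\widehat T_\alpha)-d^*(\alpha)\le\frac{\alpha}{\rho^2}\Big(2+\log\frac1{\rho\alpha}\Big).$$

For an HMM, let $u_n$ and $v_n$ be the filters of the hidden state given $\nu>n$ and given $\nu\le n$. The index is then $\beta(u_n,v_n,Y_n)$, where
$$\beta(u,v,y)=\sup_{S\ge1}\frac{\sum_xu(x)\,E^\infty_{x,y}\big[1-(1-\rho)^S\big]}{\sum_xv(x)\,E^0_{x,y}S}.$$
Evaluating β is still an optimal stopping problem, but one function serves every α. For i.i.d. data β is constant, and we recover Shiryaev's rule.

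The ratio has the form of a Gittins index [7]. In i.i.d. hypothesis testing, Lorden proved bounded excess risk for posterior thresholds [9] and corrected thresholds by means of one-sided tests [10]. Theorems 1 and 5 are in the spirit of those results.

## 3. Proof of Theorem 1

Set $\pi_\infty=\Pi_\infty=0$. For a stopping time $S$ and $A\in\mathcal F_S$, summing over the values of $S$ gives
$$E[\pi_S1_A]=P(A,\ S<\nu)=E_\infty[\Pi_S1_A]. \tag{3}$$
If $S\ge1$, then $\tau_h>S$ implies $\pi_S>h$. By Markov's inequality,
$$P(A,\ \tau_h>S)\le h^{-1}E_\infty[\Pi_S1_A]. \tag{4}$$
In particular $P(\tau_h>n)\le\Pi_n/h$, so $\tau_h<\infty$ a.s.

**Part (a).** Take $S=T+j$ in (4). Then use $\Pi_{T+j}\le r_j\Pi_T$ and $E_\infty\Pi_T=\mathrm{PFA}(T)$. The moment bound follows from Minkowski's inequality and
$$(\tau_h-\nu)^+\le(T-\nu)^++(\tau_h-T)^+. \tag{5}$$

**Part (b).** We average over the threshold. For $n\ge1$ we have $\int_0^11\{\tau_h>n\}\,dh\le\pi_n$. Summing over $n\ge T$ and taking expectations gives
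$$\int_0^1E(\tau_h-T)^+\,dh\le\sum_nP(T\le n<\nu)=E(\nu-T)^+ .$$
The right side equals $\sum_nP_\infty(T=n)\,E(\nu-n)^+$, which is at most $\zeta\,\mathrm{PFA}(T)$. By (5), for $0<x\le1$,
$$\frac1x\int_0^xd(\tau_h)\,dh\le d^*(\alpha)+\frac{\zeta\alpha}{x}. \tag{6}$$

Let $\varphi(a)=d(\tau_{e^{-a}})$ for $a\ge0$. This function is nondecreasing, and it is finite by (6). Let $\mathcal E$ be a standard exponential variable. Taking $\alpha=e^{-a}$ and $x=e^{s-a}$ with $s\le a$, we obtain
$$\Delta(e^{-a})\le\varphi(a)-E\varphi(a-s+\mathcal E)+\zeta e^{-s}. \tag{7}$$
The choice $s=0$ gives $\Delta\le\zeta$.

Suppose that $\liminf\Delta>\zeta/e$. By (7) with $s=1$, there are $\delta>0$ and $a_0\ge1$ such that
$$E\varphi(a+\mathcal E-1)\le\varphi(a)-\delta\qquad(a\ge a_0).$$
Let $(A_n)$ be a random walk from $a_0$ whose steps are distributed as $\mathcal E-1$. Let $N$ be the first time it is below $a_0$. Note that $A_{n\wedge N}\ge0$.

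Then $\varphi(A_{n\wedge N})+\delta(n\wedge N)$ is a nonnegative supermartingale, so $EN\le\varphi(a_0)/\delta<\infty$. The steps have mean zero, so Wald's identity gives $EA_N=a_0$. This contradicts $A_N<a_0$.

Under the assumed expansion of $d(\tau_h)$, the right side of (7) tends to $(s-1)/\mu+\zeta e^{-s}$. Take $s=\log(\mu\zeta)$, and use $x^{-1}\log x\le1/e$.

**Part (c).** Choose $\eta\in(0,c)$ with $(c-\eta)(1+\varepsilon)\ge c+\eta$. For some $C'$ and all $n$,
$$e^{-(c+\eta)n}/C'\le\Pi_n\le C'e^{-(c-\eta)n}.$$
Hence $\Pi_{n+\lceil\varepsilon n\rceil+j}\le C'^2e^{-(c-\eta)j}\,\Pi_n$.

Let $\mathrm{PFA}(T)\le\alpha$ and $G=(\tau_\alpha-T-\lceil\varepsilon T\rceil)^+$. By (4), $P(G>j)\le C'^2e^{-(c-\eta)j}$. Since $T\le\nu+(T-\nu)^+$,
$$(\tau_\alpha-\nu)^+\le(1+\varepsilon)(T-\nu)^++\varepsilon\nu+1+G .$$
Taking $L^m$ norms completes the proof. ∎

**Sharpness of $1/\rho$.** Let $\Pi_n=(1-\rho)^n$, fix $n_0\ge1$, and put $q=\Pi_{n_0}$. Set $Y_n=0$ if $n<\nu$ or $n\le n_0$. Let the other $Y_n$ be independent Bernoulli variables with parameter $\rho/(1-q(1-\rho))$.

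By Bayes' formula, from time $n_0$ onward $\pi_n$ equals $q$ until the first 1 is observed, and then it equals 0. The waiting time after $n_0$ is geometric with mean $1/\rho$. For $\alpha<q$, therefore,
$$\mathrm{PFA}(\tau_\alpha)=0,\qquad d(\tau_\alpha)=n_0-E\nu+1/\rho,\qquad d(n_0)=n_0-E\nu+q/\rho .$$
Stop at $n_0$ with probability $\alpha/q$, and at $\tau_\alpha$ otherwise. This rule has false alarm probability α, so $\Delta(\alpha)\ge(\alpha/q)(1-q)/\rho$. Let $\alpha\uparrow q$ and then $n_0\to\infty$.

## 4. Proof of Theorem 2

### 4.1 Condition (H) implies (T)

We need an exponential inequality of a standard type, which we prove directly.

The stationary laws differ on some event depending on $w$ consecutive observations. Subtract from its indicator the average of its two probabilities. This gives a function $f(y_1,\dots,y_w)$ with $|f|\le1$, whose stationary mean is $-\varepsilon<0$ before the change and $+\varepsilon$ after it.

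For $N\ge2$ put
$$N'=N+w-1,\qquad F=\sum_{i=1}^Nf(Y_i,\dots,Y_{i+w-1}),\qquad C_1=\frac{C_0}{1-r}.$$
Apply part 2 of (H) to $g(x,y)=E^\infty_{x,y}f(Y_1,\dots,Y_w)$. This gives $E^\infty_{x,y}F\le-N\varepsilon+C_1V(y)$.

Let $t=N^{-2}$ and $W=1+4C_1tV$. Since $|tF|\le1/N$, we have $e^{tF}\le1+tF+t$ and $e^{tF}\le e$. Therefore
$$E^\infty_{x,y}\big[e^{tF}W(Y_{N'})\big]\le1+t\big(1-N\varepsilon+4eC_1\Gamma_\infty V\big)+C_1t\big(1+4eC_0r^N\big)V(y).$$
For large $N$ the right side is at most $1-t+2C_1tV(y)\le(1-t)W(y)$.

Let $F_1,F_2,\dots$ be the values of $F$ on successive disjoint blocks of length $N'$. Iterating by the Markov property, and using $W\ge1$, gives
$$P^\infty_{x,y}(F_1+\dots+F_l\ge0)\le(1-t)^lW(y).$$
For large $N$, the same argument with $-f$ gives the same bound for $P^0_{x,y}(F_1+\dots+F_l<0)$.

Let $B_{n,j}$ be the event that the sum over the first $\lfloor j/N'\rfloor$ blocks after time $n$ is nonnegative. By part 1 of (H), the probability bounds in (T) hold with $\theta=(1-t)^{1/N'}$ and $V_n=2W(Y_n)$. The moment bounds follow from $Q_i^nV\le\Gamma_iV+C_0V$ and the last two bounds in part 2.

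### 4.2 The delay bounds

Put $\gamma=\log(1/\theta)$. Let $T$ be an a.s. finite rule with $\mathrm{PFA}(T)\le\alpha$. Then
$$(\tau_\alpha-\nu)^+\le(T-\nu)^++(\tau_\alpha-\nu)^+1\{T<\nu\}+(\tau_\alpha-T)^+1\{\nu\le T\}. \tag{8}$$
We bound the last two terms in turn.

**The case $T<\nu$.** Let $\omega_k>0$ and $j\ge1$. By (4) and (T),
$$P(\nu=k,\ \tau_\alpha>k+j)\le\omega_kP_k(B_{k,j}^c)+\alpha^{-1}\Pi_{k+j}P_\infty(B_{k,j})\le\frac{M\theta^j(\omega_k+\Pi_k)}{\alpha}.$$
Thus $P_k(\tau_\alpha>k+j)\le M\theta^j/(\alpha\rho_k)$.

Put $j_k=\lceil\gamma^{-1}\log(M/(\alpha\rho_k))\rceil$ and $G_1=(\tau_\alpha-\nu-j_\nu)^+$. Then $P(G_1>j)\le\theta^j$ for $j\ge0$, and
$$(\tau_\alpha-\nu)^+\le\gamma^{-1}\big(\log M+\log(1/\alpha)+H\big)+1+G_1. \tag{9}$$
This proves the stated bound on $d_m(\tau_\alpha)$. Since $P(T<\nu)\le\alpha$ and $\alpha^{1/m}\log(1/\alpha)\le m$, it also gives
$$\|(\tau_\alpha-\nu)^+1\{T<\nu\}\|_m\le C\big(1+\Psi_m(\alpha)\big). \tag{10}$$

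**The case $\nu\le T$.** We start a test at time $T$. On $\{T<\infty\}$ let $J=\lceil\gamma^{-1}\log V_T\rceil$, so that $V_T\theta^J\le1$. Fix $j\ge0$. Let $S=T+J+j$, with $S=\infty$ if $T=\infty$, and let
$$B=\bigcup_{n,i}\big(\{T=n,\ J=i\}\cap B_{n,i+j}\big).$$
Then $S$ is a stopping time and $B\in\mathcal F_S$. Conditioning on $\mathcal F_n$ on each event $\{T=n,J=i\}$, condition (T) gives
$$P(\nu\le T,\ B^c)\le\theta^j,\qquad E_\infty[\Pi_S1_B]\le E_\infty[\Pi_T1_B]\le\theta^jE_\infty\Pi_T\le\alpha\theta^j .$$
By (4), $P(\nu\le T,\ \tau_\alpha>T+J+j)\le2\theta^j$. Hence
$$\|(\tau_\alpha-T)^+1\{\nu\le T\}\|_m\le C+\|J1\{\nu\le T\}\|_m. \tag{11}$$
If $V_n\le M$ for all $n$, then $J$ is bounded, and (8), (10) and (11) finish the proof.

In general, put $V^*=\sum_{i\ge0}(1+i)^{-2}V_{\nu+i}$. Then $V^*\ge1$ and $EV^*\le2M$, so $\|\log V^*\|_m\le C$. Write $D=(T-\nu)^+$. On $\{\nu\le T\}$,
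$$\log V_T\le\log V^*+2\log(1+D).$$
The inequality $\log(1+D)\le\log(1+b)+(1+D)/(1+b)$, with $b=d_m(T)$, gives
$$\|\log(1+D)\|_m\le\log(1+d_m(T))+1 .$$
So $\|J1\{\nu\le T\}\|_m\le C[1+\log(1+d_m(T))]$. Combine this with (8), (10) and (11), and let $d_m(T)\downarrow d_m^*(\alpha)$. ∎

## 5. Proof of Corollary 3

Put $\ell=\log(1/\alpha)/(K+c)$ and fix $\varepsilon\in(0,1)$. The lower bound uses the change of measure of [8, 14].

Let $n=\lfloor(1-\varepsilon)\ell\rfloor$. If $\mathrm{PFA}(T)\le\alpha$, then (3) gives $P_\infty(T\le n)\le\alpha/\Pi_n$. Hence
$$P_k(T\le n)\le P_k\big(L_n^k>e^{(K+\eta)n}\big)+e^{(K+\eta)n}\alpha/\Pi_n .$$
For small $\eta>0$, both terms tend to 0 as $\alpha\to0$. By dominated convergence over $k$, $P(T\le n)\to0$ uniformly in $T$. Since $\nu/\ell\to0$ and ε is arbitrary, $\liminf d_m^*(\alpha)/\ell\ge1$.

Now let $n=\lceil(1+\varepsilon)\ell\rceil$ and $\omega_k>0$. Bayes' formula gives $\pi_n\le\Pi_n/(\omega_kL_n^k)$. This is at most α with $P_k$-probability tending to 1. Together with the lower bound, it shows that $(\tau_\alpha-\nu)^+/\ell\to1$ in probability.

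It remains to check that the $m$-th powers are uniformly integrable as $\alpha\to0$. If $c>0$, then $P(\tau_\alpha>n)\le\Pi_n/\alpha\le Ce^{-cn/2}/\alpha$, so $\tau_\alpha/\ell$ is bounded in every $L^p$. If $c=0$, use (9) and $EH^m<\infty$. ∎

## 6. Proof of Theorem 4

The model has a sensor that switches slowly between off (state 0) and on (state 1). Waiting reduces the false alarm probability much faster when the sensor is on. A better rule therefore stops early when it is off and late when it is on.

**The model.** The parameters are $p\in(0,1)$, $\delta>0$ and $L\ge2$. Put $c=-\log(1-\rho)$, $\ell_0=c$ and $\ell_1=Lc$.

Let $(\chi_t)$ be the continuous-time chain on $\{0,1\}$ with jump rate $\delta(1-p)$ from 0 and $\delta p$ from 1. From either starting point,
$$|P(\chi_t=0)-p|\le e^{-\delta t}.$$
Let $(X_n)$ be a stationary Markov chain, independent of ν, with
$$P(X_{n+1}=j\mid X_n=i)=P(\chi_{\ell_i}=j\mid\chi_0=i).$$
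We observe $Y_n=(X_n,Z_n)$. Given $X$ and ν, the variables $Z_n\in\{0,1\}$ are independent, with
$$P(Z_n=0\mid X,\nu)=\begin{cases}(1-\rho^2)\,e^{-(L-1)c}&\text{if }X_n=1\text{ and }n<\nu,\\ 1-\rho^2&\text{otherwise.}\end{cases}$$

The one-step likelihood ratio $\Lambda_n$ equals $\exp(\ell_{X_n}-c)$ if $Z_n=0$, and is at most 1 if $Z_n=1$. Let $\xi_n=\log(1/\pi_n)$, so that $\xi_0=0$. With $q=(1-\rho)\pi_{n-1}$, Bayes' formula gives
$$\xi_n-\xi_{n-1}=c+\log\big(q+(1-q)\Lambda_n\big).$$
Using concavity of the logarithm for the lower bound, we obtain
$$\xi_n-\xi_{n-1}\le\ell_{X_n}\ \text{ always},\qquad \xi_n-\xi_{n-1}\ge(1-\pi_{n-1})\,\ell_{X_n}\ \text{ if }Z_n=0. \tag{12}$$
For $z>0$ write $\sigma(z)=\tau_{e^{-z}}$. Then $z\le\xi_{\sigma(z)}\le z+Lc$.

**Choice of parameters.** Make the following choices in order.

1. Fix $p\in(\kappa,1/e)$ and $b>0$ with $ep+e^{-b}<1$.
2. Take $\varepsilon\in(0,1/4)$ so small that
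$$e(p+3\varepsilon)+e^{-b}\le e^{-\varepsilon},\qquad (p-3\varepsilon)(1-\varepsilon)^2-2\varepsilon-2\sqrt{2\varepsilon e^{b+1}}\ge\kappa. \tag{13}$$
3. Set $\delta=\varepsilon/(b+6)$ and $L=2(b+1)/\varepsilon$. Take $w>3$ with $e^{-\delta w}\le\varepsilon$.
4. Take ρ so small that $Lc\le\varepsilon$ and $N\rho^2\le\varepsilon/2$, where $N=\lceil(w+b+2)/c\rceil$.
5. Take any $h=e^{-a}$ so small that $he^w\le\min\{\varepsilon/2,\ 1/(2NLc)\}$.

Put $\sigma_-=\sigma(a-1)$ and $\sigma_+=\sigma(a+b)$, so that $\sigma_-\le\tau_h\le\sigma_+$. The competing rule is
$$T=\sigma_-\ \text{ if }X_{\sigma_-}=0,\qquad T=\sigma_+\ \text{ otherwise}.$$

**A good event.** Let $s=\sigma(a-w)$. By the strong Markov property, on an enlarged probability space we may write $X_{s+k}=\chi_{t_k}$. Here χ starts at $X_s$, and
$$t_0=0,\qquad t_{k+1}=t_k+\ell_{\chi_{t_k}} .$$
Let $G$ be the event that $\nu\le s$, that $Z_{s+1}=\dots=Z_{s+N}=0$, and that χ is constant on $[w-3,w+b+3]$. Then
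$$P(G^c)\le he^w+N\rho^2+\delta(b+6)\le2\varepsilon .$$

On $G$, (12) shows that ξ is increasing on $[s,s+N]$, so $\pi_n\le he^w$ there. For $0\le k\le N$, the increment $\xi_{s+k}-\xi_s$ therefore differs from
$$\sum_{i=1}^k\ell_{X_{s+i}}=t_{k+1}-t_1$$
by at most $he^wNLc\le1/2$. Also $|t_{k+1}-t_1-t_k|\le Lc$ and $|\xi_s-(a-w)|\le Lc$. Hence
$$|\xi_{s+k}-(a-w+t_k)|\le1\qquad(0\le k\le N).$$

Since $t_N\ge w+b+2$, we get $\sigma_+\le s+N$. If $\sigma_-\le s+k\le\sigma_+$, then $a-1\le\xi_{s+k}\le a+b+1$, and so $t_k\in[w-2,w+b+2]$. Thus, on $G$,
$$X_n=\chi_w\qquad(\sigma_-\le n\le\sigma_+). \tag{14}$$

**False alarms.** By (14), $P(X_{\sigma_-}=0)\le p+3\varepsilon$. By (3) and (13),
$$\mathrm{PFA}(T)=E\pi_T\le h\big[e(p+3\varepsilon)+e^{-b}\big]\le he^{-Lc}\le E\pi_{\tau_h}=\mathrm{PFA}(\tau_h).$$

**Delay.** We compare the rules on three events.

The event $G\cap\{\chi_w=0\}$ has probability at least $p-3\varepsilon$. On it $\nu\le T=\sigma_-$. By (12), (14) and $c\le\rho/(1-\rho)$,
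$$\tau_h-T\ge\frac{1-Lc}{c}\ge\frac{(1-\varepsilon)^2}{\rho}.$$

On $G\cap\{\chi_w=1\}$, the increments of ξ between $\sigma_-$ and $\sigma_+$ are at least $Lc/2$. Thus
$$0\le T-\tau_h\le\sigma_+-\sigma_-\le1+\frac{2(b+1)}{Lc}\le\frac{2\varepsilon}\rho .$$

On $G^c$ the loss is at most $\sigma_+-\sigma_-$. Theorem 1(a) gives $P(\sigma_+-\sigma_->j)\le e^{b+1}(1-\rho)^j$. By the Cauchy–Schwarz inequality,
$$E[(\sigma_+-\sigma_-)1_{G^c}]\le\sum_{j\ge0}\sqrt{2\varepsilon e^{b+1}(1-\rho)^j}\le\frac2\rho\sqrt{2\varepsilon e^{b+1}} .$$

These three estimates and (13) give $d(\tau_h)-d(T)\ge\kappa/\rho$.

**Bayes risk.** We have shown that no threshold $h\in(0,h_0]$ minimizes $d+\lambda\,\mathrm{PFA}$. The threshold $h=0$ never stops. For $h>h_0$ the risk is at least $\lambda\,\mathrm{PFA}(\tau_{h_0})\ge\lambda h_0e^{-Lc}$. For large λ this exceeds the risk $O(\log\lambda)$ of stopping at the deterministic time $\lceil c^{-1}\log\lambda\rceil$. ∎

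## 7. Proof of Theorem 5

Let $C_n^\lambda=(n-\nu)^++\lambda1\{n<\nu\}$, so that $EC_T^\lambda=d(T)+\lambda\,\mathrm{PFA}(T)$. For an integrable stopping time $S>n$,
$$E[C_S^\lambda-C_n^\lambda\mid\mathcal F_n]=(1-\pi_n)D_n(S)-\lambda\pi_nN_n(S)+E\big[(S-\nu)^+1\{\nu>n\}\mid\mathcal F_n\big]. \tag{15}$$
The identity also holds when $\pi_n\in\{0,1\}$, with the term that has a zero coefficient omitted.

We use one standard theorem of optimal stopping [1, Chapter 4]. If adapted costs are nonnegative, integrable and tend to infinity a.s., then some a.s. finite stopping time minimizes the expected cost.

Put $\lambda'=\lambda+\rho^{-2}(1+\log\lambda)$, and apply this theorem to the costs $E[C_n^{\lambda'}\mid\mathcal F_n]$. They are at least $(n-k)P(\nu\le k\mid\mathcal F_n)$ for every $k$. Since $P(\nu\le k\mid\mathcal F_\infty)\uparrow1$ a.s. as $k\to\infty$, martingale convergence shows that the costs tend to infinity.

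Let $T^*$ be an optimal rule for $\lambda'$. It is integrable because $T^*\le\nu+(T^*-\nu)^+$.

**Step 1: $T_\lambda\le T^*$ a.s.** On $\{T^*=n\}$, the expression (15) with $\lambda'$ in place of λ is a.s. nonnegative for each $S$. Otherwise, continuing until $S$ on the set where it is negative would improve $T^*$.

Taking $S=n+1$ rules out $\pi_n=1$. If $\pi_n=0$, the stopping condition of $T_\lambda$ holds. Suppose then that $0<\pi_n<1$.

Put $k=1+\lfloor\rho^{-1}\log\lambda\rfloor$. Then $\lambda(1-\rho)^k\le1$ and $(\lambda'-\lambda)\rho\ge k$. Given $S$, let $S'=S\wedge(n+k)$. Conditionally on $\mathcal F_n$ and $\nu>n$, the variable $\nu-n$ is geometric. Hence
$$N_n(S')\ge\rho,\qquad N_n(S')\ge N_n(S)-(1-\rho)^k .$$
For $S'$, the last term of (15) is at most $(k-1)\pi_n$. Since $D_n(S)\ge D_n(S')$, it follows that
$$\begin{aligned}
\frac{1-\pi_n}{\pi_n}\,D_n(S)&\ge\lambda'N_n(S')-(k-1)\\
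&\ge\lambda N_n(S)-\lambda(1-\rho)^k+(\lambda'-\lambda)\rho-(k-1)\\
&\ge\lambda N_n(S).
\end{aligned}$$
Taking the essential supremum over $S$ gives $1-\pi_n\ge\lambda\beta_n\pi_n$ on $\{T^*=n\}$, as required.

**Step 2: proof of (2).** On $\{T_\lambda=n<T^*\}$, apply (15) with $S=\max(T^*,n+1)$. By the definitions of $T_\lambda$ and $\beta_n$, the first two terms have a nonnegative sum. The last term is also nonnegative. Summing over $n$ and using Step 1, we obtain for every rule $T$
$$EC_{T_\lambda}^\lambda\le EC_{T^*}^\lambda\le EC_{T^*}^{\lambda'}\le EC_T^{\lambda'} .$$
This is (2).

**Step 3: calibration.** Since $\beta_n\ge\rho$, identity (3) gives $\mathrm{PFA}(T_\lambda)\le1/(1+\lambda\rho)$. Let $l$ be the least positive integer with $\mathrm{PFA}(T_l)\le\alpha$. Then $1+(l-1)\rho<1/\alpha$, so $l\le1/(\rho\alpha)$.

If $l=1$, put $\widehat T_\alpha=T_1$. Otherwise choose between $T_{l-1}$ and $T_l$ by an independent coin, so that $\mathrm{PFA}(\widehat T_\alpha)=\alpha$. In either case (2) gives, for every $T$ with $\mathrm{PFA}(T)\le\alpha$,
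$$d(\widehat T_\alpha)+(l-1)\alpha\le d(T)+\Big(l+\frac{1+\log l}{\rho^2}\Big)\alpha .$$
Take the infimum over $T$ and use $l\le1/(\rho\alpha)$. ∎
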